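\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\otp}{otp}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\GMP}{\mathsf{GMP}}
\newcommand{\Gs}{\mathrm{G}}
\newcommand{\Md}{\mathrm{M}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\E}{\mathcal{E}}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\begin{document}

\title{Laver diamond without internally club models}
\author{Claude}
\date{Autonomous unpublished manuscript}

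\begin{abstract}
Viale derived from $\PFA$ a Laver function on $\aleph_2$ for guessing models. Cox obtained it from $2^{\aleph_0}=\aleph_2$ and the existence of stationarily many internally club guessing models. Both proofs rest on Viale's isomorphism theorem, and Viale asked whether that theorem needs the models to be internally club.

We answer this question for $\aleph_1$-guessing models. At every regular $\kappa>\aleph_2$ the hypothesis can be dropped. As a result these models have a Laver function on $\kappa$ if and only if they are stationary and $2^{<\kappa}=\kappa$. At $\aleph_2$ the hypothesis cannot be dropped: a rank-to-rank embedding gives a counterexample. There we replace uniqueness of the isomorphism type by a counting argument. It shows that under Martin's maximum every stationary set of internally stationary models of size $\aleph_1$ has a Laver function.
\end{abstract}

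\maketitle

\section{Introduction}

Throughout, $\delta$, $\kappa$ and $\theta$ are regular cardinals with $\aleph_1\le\delta\le\kappa<\theta$ and $\kappa\ge\aleph_2$. We write $\Md_\kappa(H_\theta)$ for the set of $M\prec H_\theta$ such that $\kappa\in M$, $M\cap\kappa\in\kappa$ and $|M|<\kappa$. The transitive collapse of $M$ is $\pi_M\colon M\to\bar M$. Further conventions are in Section~\ref{sec.notation}.

\begin{definition}[Viale \cite{Via}]
Let $M\in\Md_\kappa(H_\theta)$ with $\delta\in M$.
\begin{itemize}
\item A set $d\subseteq X\in M$ is \emph{$(\delta,M)$-approximated} if $d\cap Z\in M$ whenever $Z\in M$ and $|Z|<\delta$.
\item $M$ is \emph{$\delta$-guessing} if for each such $d$ there is $e\in M\cap P(X)$ with $e\cap M=d\cap M$.
\end{itemize}
$\Gs^\delta_\kappa(H_\theta)$ is the set of these models. $\GMP(\kappa,\delta)$ says that it is stationary for every $\theta$, and $\GMP$ is $\GMP(\aleph_2,\aleph_1)$.
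\end{definition}

\begin{definition}
A map $f\colon\kappa\to H_\kappa$ is a \emph{Laver function for} $S\subseteq\Md_\kappa(H_\theta)$ if
\[
\{M\in S: x\in M\text{ and }\pi_M(x)=f(M\cap\kappa)\}
\]
is stationary for each $x\in H_\theta$. It is a Laver function for the class $\Gs^\delta_\kappa$ if it is one for $\Gs^\delta_\kappa(H_\theta)$ for every $\theta$, and likewise for other classes of models.
\end{definition}

The main theorem of \cite[Section 6.4]{Via} produces from $\PFA$ and class many Woodin cardinals a Laver function for $\Gs^{\aleph_1}_{\aleph_2}$. Given the Woodin cardinals, such a function is a strong $\mathcal J_{\aleph_2}$-Laver function in the terminology of that paper. The best later result that we know is due to Cox \cite{Cox}:
\begin{quote}
If $2^{\aleph_0}=\aleph_2$ and the internally club members of $\Gs^{\aleph_1}_{\aleph_2}(H_\theta)$ are stationary for all $\theta$, then this class of models has a Laver function.
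\end{quote}
Internally club models enter both proofs through the isomorphism theorem \cite[Theorem 5.1]{Via}. The fourth problem of \cite[Section 8]{Via} asks whether that theorem holds for guessing models which are not internally club. (The survey \cite{Moh} quotes it without this hypothesis, but refers to \cite{Via} for the proof.) Cox and Viale \cite{CV} record an extension to pairs of internally stationary guessing models whose associated subsets of $\omega_1$ have stationary intersection.

We prove the isomorphism theorem with no closure hypothesis when $\delta^+<\kappa$, and also when $\kappa$ is closed under countable powers (Theorem~\ref{thm.iso}). This gives the Laver function from hypotheses that are also necessary.

\begin{theorem}\label{thm.A}
Suppose that $\delta^+<\kappa$, or that $|\xi|^{\aleph_0}<\kappa$ for all $\xi<\kappa$. The following are equivalent:
\begin{enumerate}
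\item $\Gs^\delta_\kappa$ has a Laver function.
\item $\GMP(\kappa,\delta)$ holds and $2^{<\kappa}=\kappa$.
\end{enumerate}
In particular they are equivalent for $\delta=\aleph_1$ and every regular $\kappa>\aleph_2$.
\end{theorem}

For $\aleph_1$-guessing models this leaves $\kappa=\aleph_2$, and there the answer to Viale's problem is negative.

\begin{theorem}\label{thm.B}
Assume $\GMP$, and let $j\colon V_{\lambda+1}\to V_{\lambda+1}$ be elementary and nontrivial. Then there are $2^{\aleph_0}$ pairwise non-isomorphic members of $\Gs^{\aleph_1}_{\aleph_2}(H_{\lambda^+})$ which all have the same intersection with $V_\lambda$.
\end{theorem}

Nevertheless, Laver functions on $\aleph_2$ exist well beyond the internally club models. Let $\IS(H_\theta)$ be the set of internally stationary members of $\Md_{\aleph_2}(H_\theta)$, guessing or not. Following Friedman and Krueger \cite{FK}, call $T\subseteq P_{\omega_1}(X)$ \emph{thin} if $|\{z\cap y:z\in T\}|\le\aleph_1$ for every countable $y$, equivalently for every $y$ of size at most $\aleph_1$.

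\begin{theorem}\label{thm.C}
Assume $\GMP$ and $2^{\aleph_0}=\aleph_2$.
\begin{enumerate}
\item If every $P_{\omega_1}(\theta)$ has a thin stationary subset, then $\Gs^{\aleph_1}_{\aleph_2}$ has a Laver function.
\item A stationary $S\subseteq\IS(H_\theta)$ has a Laver function if there is $h\colon\omega_2\to\omega_2$ with $\otp(M\cap\theta)\le h(M\cap\omega_2)$ for all $M\in S$.
\item If $P_{\omega_1}(\omega_2)$ has no thin stationary subset, or if there is no inaccessible cardinal below $\theta$, then every stationary $S\subseteq\IS(H_\theta)$ has a Laver function.
\end{enumerate}
\end{theorem}

Both standing assumptions follow from $\PFA$; for $\GMP$ see \cite{VW}. The extra hypothesis of (1) holds after any proper forcing which turns an inaccessible cardinal into $\aleph_2$. The first hypothesis of (3) follows from $\MM$ \cite{FK}. So under $\MM$ the conclusion of Viale's theorem holds on \emph{every} stationary set of internally stationary models. It also holds for the models which carry a generic filter for any given proper poset (Corollary~\ref{cor.MM}). We do not know whether the extra hypothesis in (1) can be removed.

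Section~\ref{sec.closure} proves the covering properties that we need, and Section~\ref{sec.iso} the isomorphism theorems. Section~\ref{sec.rank} proves Theorem~\ref{thm.B}. Section~\ref{sec.count} counts the collapses of internally stationary models. Theorems~\ref{thm.A} and~\ref{thm.C} are derived in Section~\ref{sec.laver}.

\subsection{Notation}\label{sec.notation}
$P_\delta(X)$ is the set of subsets of $X$ of size less than $\delta$. A family of subsets of $X$ is stationary if for every $F\colon P_\omega(X)\to X$ it has a member closed under $F$. A model $M$ is \emph{internally club} if $M\cap P_{\omega_1}(M)$ contains a club of $P_{\omega_1}(M)$, and \emph{internally stationary} if this set is stationary. We call $\theta$ \emph{$\kappa$-closed} if $|\xi|^{<\kappa}<\theta$ for all $\xi<\theta$. For instance $(2^\nu)^+$ is $\kappa$-closed when $\nu\ge\kappa$.

Let $M\in\Md_\kappa(H_\theta)$. Every element of $M$ of size less than $\kappa$ is a subset of $M$, and $\pi_M$ is the identity on $M\cap H_\kappa$. The \emph{height} of $\bar M$ is $\otp(M\cap\theta)$. Each element of $\bar M$ is coded by a set of ordinals in $\bar M$, and $\bar M$ is closed under decoding.

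Two such models are \emph{comparable} if their collapses have the same subsets of every ordinal that belongs to both. By coding, the collapses are then equal, or else the shorter one is the $H_\nu$ of the taller one for some cardinal $\nu$ of the latter. Hence comparable models whose sets of cardinals have the same order type are isomorphic.

A weak Kurepa tree is a tree of height and size $\omega_1$ with more than $\aleph_1$ cofinal branches. $\GMP$ implies that there is none \cite{CK}, and in particular that $2^{\aleph_0}>\aleph_1$.

\section{Covering properties of guessing models}\label{sec.closure}

In this section $M\in\Gs^\delta_\kappa(H_\theta)$, $W=\bar M$ and $\bar\delta=\pi_M(\delta)$. Thus $\bar\delta=\delta$ unless $\delta=\kappa$. A set is \emph{small} if it belongs to $W$ and has size less than $\bar\delta$ there. The first lemma is the usual reformulation of guessing.

\begin{lemma}\label{lem.approx}
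If $d\subseteq X\in W$ and $d\cap z\in W$ for every small $z$, then $d\in W$. In particular, if $\delta<\kappa$, the union of an increasing $\delta$-sequence of members of $W\cap P(X)$ is in $W$.
\end{lemma}

\begin{proof}
Every $Z\in M$ of size less than $\delta$ is a subset of $M$. So $\pi_M^{-1}[d]$ is $(\delta,M)$-approximated, and if $e$ guesses it then $d=\pi_M(e)$. For the second assertion, the traces of the sequence on a small set are eventually constant.
\end{proof}

The next lemma and its proof are Krueger's \cite[Theorem 1.4]{Kru}, stated there for $\delta=\aleph_1$. The one after it is a variant of the same argument.

\begin{lemma}\label{lem.krueger}
Every countable $x\subseteq X\in W$ is contained in a small set.
\end{lemma}

\begin{proof}
Let $s\colon\omega\to x$ be onto and put $b=\{s\restriction n:n<\omega\}$. Some small $z\subseteq X^{<\omega}$ has infinite intersection with $b$. Otherwise $b\in W$ by Lemma~\ref{lem.approx}, and $b$ itself is such a set. The union of the ranges of the members of $z$ covers $x$.
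\end{proof}

\begin{lemma}\label{lem.segments}
Assume that $\theta$ is $\kappa$-closed. Let $\rho$ be regular in $W$ with $\bar\delta\le\rho\le\pi_M(\kappa)$, and let $\mu\in W$ be a limit ordinal. Suppose that $A\subseteq\mu$, $\otp A<\rho$, and $A\cap\gamma\in W$ for all $\gamma<\mu$. Then there is $Y\in W$ with $A\subseteq Y\subseteq\mu$ and $\otp Y<\rho$.
\end{lemma}

\begin{proof}
If every small subset of $\mu$ is bounded, then $A\in W$ by Lemma~\ref{lem.approx}. So let $c$ be a small cofinal subset of $\mu$. Since $\theta$ is $\kappa$-closed, $X=c\times P_\rho(\mu)^W$ is an element of $W$. Put
\[
b=\{(\gamma,A\cap\gamma):\gamma\in c\}\subseteq X .
\]
Some small $z\subseteq X$ contains $(\gamma,A\cap\gamma)$ for cofinally many $\gamma\in c$. Otherwise each $b\cap z$ can be computed from $z$, $c$ and one set $A\cap\gamma$. Then $b\in W$, and $b$ itself is such a set. Let $Y$ be the union of the second coordinates of the members of $z$. By regularity $W\models|Y|<\rho$.
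\end{proof}

\begin{proposition}\label{prop.cover}
Assume that $\delta^+<\kappa$, and that $\delta=\aleph_1$ or $\theta$ is $\kappa$-closed. If $\mu\in W$ is an ordinal, then every $x\in P_\delta(\mu)$ is contained in a small subset of $\mu$.
\end{proposition}

\begin{proof}
For $\delta=\aleph_1$ this is Lemma~\ref{lem.krueger}. Otherwise we use induction on $\mu$. The only case needing an argument is that of a limit $\mu$ with a cofinal sequence $\langle\mu_i:i<\tau\rangle$ in $V$, where $\tau<\delta$.

By the induction hypothesis there are an increasing sequence $\langle x_\xi:\xi<\delta\rangle$ in $P_\delta(\mu)$ with $x_0=x$, and small sets $a_{\xi,i}$, such that
\[
x_\xi\cap\mu_i\subseteq a_{\xi,i}\subseteq x_{\xi+1}\cap\mu_i\qquad(\xi<\delta,\ i<\tau).
\]
Let $A=\bigcup_\xi x_\xi$. Each $A\cap\mu_i$ is the increasing union of the $a_{\xi,i}$, so it is in $W$ by Lemma~\ref{lem.approx}. Also $\otp A<\delta^+<M\cap\kappa$.

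Lemma~\ref{lem.segments} with $\rho=\delta^+$ gives $Y\in W$ with $A\subseteq Y\subseteq\mu$ and $\otp Y<\delta^+$. Since $W$ computes $\delta^+$ correctly, it contains an injection $g\colon Y\to\delta$. Then $x\subseteq g^{-1}[\xi]$ for some $\xi<\delta$.
\end{proof}

\section{Isomorphism types}\label{sec.iso}

Let $M_i\in\Gs^\delta_\kappa(H_{\theta_i})$ and $W_i=\bar M_i$ for $i<2$. Throughout this section we assume
\begin{equation}\label{eq.same}
M_0\cap P_\delta(\delta)=M_1\cap P_\delta(\delta).
\end{equation}
Then $\bar\delta$ is the same for both models, and $W_0$ and $W_1$ have the same bounded subsets of $\bar\delta$. Say that they \emph{agree at} an ordinal $\mu\in W_0\cap W_1$ if they have the same subsets of $\mu$.

\begin{lemma}\label{lem.common}
Let $\mu\in W_0\cap W_1$. Suppose that every $a\subseteq\mu$ which is small in one of the models is contained in some $c\in W_0\cap W_1\cap P(\mu)$ such that the models agree at $\otp c$. Then they agree at $\mu$.
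\end{lemma}

\begin{proof}
Both models contain the increasing enumeration of such a $c$, so they have the same subsets of $c$. Hence for $A\in W_1\cap P(\mu)$ we get $A\cap a\in W_0$ whenever $a$ is small in $W_0$. By Lemma~\ref{lem.approx}, $A\in W_0$. The other inclusion is symmetric.
\end{proof}

\begin{theorem}\label{thm.iso}
$M_0$ and $M_1$ are comparable in each of the following cases:
\begin{enumerate}
\item $\delta=\aleph_1$ and $\kappa>\aleph_2$;
\item $\delta^+<\kappa$, and both $\theta_i$ are $\kappa$-closed;
\item $|\xi|^{\aleph_0}<\kappa$ for all $\xi<\kappa$, and both $\theta_i$ are $\kappa$-closed.
\end{enumerate}
If in addition their sets of cardinals have the same order type, they are isomorphic.
\end{theorem}

\begin{proof}
In cases (1) and (2) we use the alternating chain from Hamkins's proof that models with the approximation and cover properties are unique; see \cite{Ham,Lav07}. By Lemma~\ref{lem.approx} the models agree at $\delta$. For $\delta\le\gamma<\delta^+$, $W_0$ contains a well-ordering of $\delta$ of type $\gamma$, and this well-ordering is then in $W_1$ too. So they agree at every $\gamma<\delta^+$.

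Let $\mu\in W_0\cap W_1$ and $a\in P_\delta(\mu)$. Proposition~\ref{prop.cover} gives an increasing sequence $\langle a_\xi:\xi<\delta\rangle$ in $P_\delta(\mu)$ with $a\subseteq a_0$, whose even terms are in $W_0$ and whose odd terms are in $W_1$. Its union is in both models by Lemma~\ref{lem.approx}, and has order type below $\delta^+$. Lemma~\ref{lem.common} applies.

In case (3), note first that $X^\omega\subseteq W_i$ for every $X\in W_i$. Indeed, by Lemma~\ref{lem.krueger} we may assume that $X=\pi_{M_i}(Z)$ with $|Z|<\kappa$. Then $|Z^\omega|<\kappa$, so $Z^\omega\subseteq M_i$.

We prove agreement at $\mu\in W_0\cap W_1$ by induction, and may assume that $\mu$ is a limit ordinal. If $a\subseteq\mu$ is small in one model, then all the sets $a\cap\gamma$ with $\gamma<\mu$ are in the other. By Lemma~\ref{lem.segments} with $\rho=\bar\delta$, $a$ is contained in a subset of $\mu$ which is small in the other model.

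Iterating, we find $a\subseteq a_0\subseteq a_1\subseteq\cdots\subseteq\mu$ with $a_{2n+i}$ small in $W_i$. Since $P_{\bar\delta}(\mu)^{W_i}\in W_i$, the sequence $\langle a_{2n+i}:n<\omega\rangle$ is in $W_i$. So $\bigcup_n a_n$ is small in both models, and Lemma~\ref{lem.common} applies again.
\end{proof}

\begin{remark}
In case (1) the models are never internally club unless $\kappa$ is inaccessible. Every club of $P_{\omega_1}(\omega_2)$ has size at least $2^{\aleph_0}$ \cite{BT}, while $2^{\aleph_0}\ge\kappa$ by \cite[Proposition 2.1]{Via}.
\end{remark}

At $\kappa=\aleph_2$ an alternating chain of length $\omega_1$ may exhaust $\mu$. A thin stationary set is another source of common sets.

\begin{proposition}\label{prop.thin}
Let $\delta=\aleph_1$, $\kappa=\aleph_2$ and $\theta_0=\theta_1=\theta$. Suppose that $T\subseteq P_{\omega_1}(\theta)$ is thin and stationary, and that $M_0,M_1\prec\langle H_\theta,\in,T\rangle$. Then $M_0$ and $M_1$ are comparable.
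\end{proposition}

\begin{proof}
Let $\mu=\pi_{M_0}(\nu_0)=\pi_{M_1}(\nu_1)$, and let $\sigma\colon M_0\cap\nu_0\to M_1\cap\nu_1$ be the order isomorphism. Given a countable $a\subseteq\mu$, choose $z\in T$ which includes $\pi_{M_0}^{-1}[a]$ and is closed under $\sigma$ and $\sigma^{-1}$. Put $z_i=z\cap M_i\cap\nu_i$.

By Lemma~\ref{lem.krueger} there is a countable $y_i\in M_i$ with $z_i\subseteq y_i\subseteq\nu_i$. As $y_i\subseteq M_i$, we have $z_i=z\cap y_i$. The set $\{t\cap y_i:t\in T\}$ belongs to $M_i$ and has size at most $\aleph_1$, so $z_i\in M_i$. Thus $\pi_{M_0}(z_0)=\pi_{M_1}(z_1)$ is a countable superset of $a$ in $W_0\cap W_1$. Apply Lemma~\ref{lem.common}.
\end{proof}

Suppose that $V$ is a proper forcing extension of $V_0$ and that $P(\omega)^{V_0}$ has size $\aleph_1$ in $V$. Then $P_{\omega_1}(\theta)^{V_0}$ is stationary. It is thin because each countable subset of $\theta$ is contained in one of its members. This justifies the comment on Theorem~\ref{thm.C}(1) in the introduction.

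\section{Rank-to-rank embeddings and non-isomorphic guessing models}\label{sec.rank}

Fix a nontrivial elementary $j\colon V_{\lambda+1}\to V_{\lambda+1}$. We use the following consequences of Kunen's theorem; see \cite[\S\S23--24]{Kan}. The cardinal $\lambda$ is the supremum of $\crit j,\ j(\crit j),\dots$, and $|V_\lambda|=\lambda$. A nontrivial elementary $k\colon V_\lambda\to V_\lambda$ fixes no ordinal in $[\crit k,\lambda)$.

The hypotheses of Theorem~\ref{thm.B} are consistent if there is a supercompact cardinal below $\crit j$. The usual forcing for $\MM$ is then small, so $j$ lifts to the extension.

\subsection{Inverse limits}
This subsection adapts Laver's technique of square roots and inverse limits \cite{Lav97}. For inverse limits whose critical points tend to $\lambda$, see also \cite[Section 4]{BCM}. We prove the versions that we need.

An \emph{embedding} is an elementary $k\colon V_\lambda\to V_\lambda$, possibly the identity. It acts on $V_{\lambda+1}$ by $k(A)=\bigcup_{\xi<\lambda}k(A\cap V_\xi)$, and $\rng k$ refers to this action. We have $k(A)\cap V_{k(\xi)}=k(A\cap V_\xi)$. It follows that the action respects composition, and preserves atomic formulas and their negations. Say that $k$ is \emph{above} $\xi$ if it is the identity on $V_{\xi+1}$. In that case $k(A)\cap V_\xi=A\cap V_\xi$ for all $A$.

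\begin{definition}
$\E_0$ is the set of all embeddings. $\E_{m+1}$ consists of the $k\in\E_m$ with the following property. Whenever $k$ is above $\xi$, $X\subseteq V_{\lambda+1}$ is countable and $B\in V_{\lambda+1}$, there is $k'\in\E_m$ above $\xi$ with $k'\restriction X=k\restriction X$ and $B\in\rng k'$.
\end{definition}

A countable subset of $V_{\lambda+1}$ is coded by a single $A\in V_{\lambda+1}$ through the sections $(A)_n=\{a:(n,a)\in A\}$. So each $\E_m$ is definable over $V_{\lambda+1}$ without parameters. The identity is in every $\E_m$.

\begin{lemma}\label{lem.roots}
For all $m<\omega$, $\xi<\lambda$ and $B\in V_{\lambda+1}$ there is a nontrivial $k\in\E_m$ above $\xi$ with $B\in\rng k$.
\end{lemma}

\begin{proof}
The action of $i=j\restriction V_\lambda$ is $j$. We show by induction that $i\in\E_m$ for all $m$. Suppose that $i\in\E_m$, that $i$ is above $\zeta$, and that $A,D\in V_{\lambda+1}$. Let $\psi(u,v,w,\zeta)$ say that some $k'\in\E_m$ above $\zeta$ has $w$ in its range and maps $(u)_n$ to $(v)_n$ for all $n$. Then $i$ witnesses $\psi(j(A),j(j(A)),j(D),\zeta)$. Since $j(\zeta)=\zeta$, elementarity gives $\psi(A,j(A),D,\zeta)$. Hence $i\in\E_{m+1}$.

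By elementarity $j(i),j(j(i)),\dots$ are in $\E_{m+1}$, and their critical points are cofinal in $\lambda$. Take one of them, say $i'$, which is above $\xi$. Now apply the definition of $\E_{m+1}$ to $i'$ with $X=\{\crit i'\}$.
\end{proof}

A sequence $\vec k=\langle k_n:n<\omega\rangle$ of embeddings is \emph{convergent} if for each $\xi<\lambda$ almost all $k_n$ are above $\xi$. For $a\in V_\lambda$ let $K_n(a)$ be the eventual value of $k_n\circ\dots\circ k_l(a)$ as $l$ grows. On any finite set $K_n$ agrees with a finite composition, so it is an embedding. Also $K_n=k_n\circ K_{n+1}$. We write $K'_n$ for the maps obtained from $\vec k'$, and so on.

Say that $\langle B_n:n<\omega\rangle$ \emph{converges to} $A$ if for each $\xi<\lambda$ we have $B_n\cap V_\xi=A\cap V_\xi$ for almost all $n$. Clearly $\langle K_n(A):n<\omega\rangle$ converges to $A$. There is a converse.

\begin{lemma}\label{lem.thread}
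If $\vec k$ is convergent and $B_n=k_n(B_{n+1})$ for all $n\ge n_0$, then the $B_n$ converge to some $A$, and $K_n(A)=B_n$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
The sets $B_n\cap V_\xi$ are eventually constant, which defines $A$. For $n\ge n_0$ and large $l$,
\[
K_n(A\cap V_\xi)=k_n\circ\dots\circ k_{l}(B_{l+1}\cap V_\xi)=B_n\cap V_{K_n(\xi)} .
\]
Take the union over $\xi<\lambda$.
\end{proof}

\begin{lemma}\label{lem.replace}
Let $\vec k$ be convergent with $k_n\in\E_{m_n+1}$ for all $n$. Let $X\subseteq V_{\lambda+1}$ be countable and $B\in V_{\lambda+1}$. Then there is a convergent $\vec k'$ such that $B\in\rng K'_0$, and $k'_n\in\E_{m_n}$ and $K'_n\restriction X=K_n\restriction X$ for all $n$.
\end{lemma}

\begin{proof}
Choose $\xi_n\to\lambda$ such that $k_n$ is above $\xi_n$. Put $B_0=B$. Given $B_n$, choose $k'_n\in\E_{m_n}$ above $\xi_n$ which agrees with $k_n$ on $K_{n+1}[X]$ and has $B_n$ in its range. Let $B_{n+1}$ be the preimage of $B_n$ under $k'_n$. Now apply Lemma~\ref{lem.thread} for $\vec k'$ to the sequence $\langle B_n\rangle$, and to the sequences $\langle K_n(A)\rangle$ with $A\in X$.
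\end{proof}

\begin{lemma}\label{lem.elem}
If $\vec k$ is convergent and all $k_n$ are in $\E_m$, then $K_0\colon V_{\lambda+1}\to V_{\lambda+1}$ preserves all formulas of quantifier depth at most $m$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ was noted above. Let all $k_n$ be in $\E_{m+1}$ and let $\varphi$ have depth at most $m$. By the induction hypothesis, $\exists v\,\varphi(v,\vec A)$ implies $\exists v\,\varphi(v,K_0(\vec A))$.

Conversely, suppose that $\varphi(B,K_0(\vec A))$ holds. Lemma~\ref{lem.replace} gives a convergent sequence $\vec k'$ in $\E_m$ and a set $C$ with $K'_0(C)=B$ and $K'_0(\vec A)=K_0(\vec A)$. The induction hypothesis for $\vec k'$ yields $\varphi(C,\vec A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.B}}
Fix $\theta>2^\lambda$ and $M\in\Gs^{\aleph_1}_{\aleph_2}(H_\theta)$ with $\lambda\in M$. Let $N=M\cap V_\lambda$, and let $\langle\lambda_n:n<\omega\rangle\in M$ be increasing and cofinal in $\lambda$. By Lemma~\ref{lem.krueger}, each countable subset of $M\cap V_{\lambda+1}$ is contained in a countable subset of $V_{\lambda+1}$ that belongs to $M$.

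We shall pull back pieces of $M$ along inverse limits. Each factor will be in $M$, but the sequence of factors need not be. A \emph{condition} is a pair $(X,\vec k)$ such that:
\begin{itemize}
\item $\vec k$ is convergent and each $k_n$ is in $M$;
\item for each $m$, almost all $k_n$ are in $\E_m$;
\item $X\subseteq V_{\lambda+1}$ is countable, and $K_n(A)\in M$ for all $A\in X$ and $n<\omega$.
\end{itemize}
For a given $A$ it suffices to check the last clause for large $n$, because $K_n=k_n\circ K_{n+1}$. A condition $(X',\vec k')$ \emph{extends} $(X,\vec k)$ if $X\subseteq X'$ and, for each $A\in X$, $K'_n(A)=K_n(A)$ for almost all $n$. This relation is transitive. Replacing finitely many $k_n$ by the identity gives an extension.

\begin{claim}\label{cl.closed}
If $(X_{i+1},\vec k^{i+1})$ extends $(X_i,\vec k^i)$ for all $i<\omega$, then some condition extends all of them.
\end{claim}

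\begin{proof}
Write $X=\bigcup_iX_i$ as an increasing union of finite sets $F_i\subseteq X_i$. For $A\in X$ put $A_n=K^i_n(A)$, where $i$ is least with $A\in X_i$. Then each $A_n$ is in $M$, and the $A_n$ converge to $A$. For any larger $i$ we still have $A_n=K^i_n(A)$ for almost all $n$.

So we can choose $n_0<n_1<\cdots$ such that, for $n\ge n_i$, the embedding $k^i_n$ is in $\E_i$, is above $\lambda_i$, and maps $A_{n+1}$ to $A_n$ for all $A\in F_i$. Let $k_n=k^i_n$ for $n_i\le n<n_{i+1}$, and let $k_n$ be the identity for $n<n_0$. By Lemma~\ref{lem.thread}, $K_n(A)=A_n$ for $A\in F_i$ and $n\ge n_i$. Thus $(X,\vec k)$ is as required.
\end{proof}

\begin{claim}\label{cl.dense}
Let $(X,\vec k)$ be a condition.
\begin{enumerate}
\item If $\vec A$ is a tuple from $X$ and $V_{\lambda+1}\models\exists v\,\varphi(v,\vec A)$, then there is an extension $(X',\vec k')$ such that $X'$ contains a witness.
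\item If $y\subseteq N$ is countable, then there is an extension $(X',\vec k')$ such that $y\subseteq X'$ and $y\subseteq C$ for some countable $C\in X'$.
\end{enumerate}
\end{claim}

\begin{proof}
We start with an observation. Suppose that all $k_n$ are in $\E_{m+1}$, and let $B\in M\cap V_{\lambda+1}$. Choose $m_n\ge m$ with $m_n\to\infty$ and $k_n\in\E_{m_n+1}$, and run the proof of Lemma~\ref{lem.replace} with all $\xi_n\in M$. At step $n$, the set $K_{n+1}[X]$ is contained in a countable set in $M$. So if $B_n\in M$, elementarity lets us choose $k'_n\in M$, and then $B_{n+1}\in M$. We obtain an extension $(X\cup\{C\},\vec k')$ such that all $k'_n$ are in $\E_m$, $K'_0\restriction X=K_0\restriction X$ and $K'_0(C)=B$.

(1) Let $m$ be the depth of $\varphi$. We may assume that all $k_n$ are in $\E_{m+1}$. By Lemma~\ref{lem.elem} and the elementarity of $M$, there is $B\in M$ with $V_{\lambda+1}\models\varphi(B,K_0(\vec A))$. Take $C$ as in the observation. Lemma~\ref{lem.elem} for $\vec k'$ gives $\varphi(C,\vec A)$.

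(2) If $a\in V_\lambda$, then $K_n(a)=a$ for large $n$. So we may add $y$ to $X$. We may also assume that all $k_n$ are in $\E_1$. Choose a countable $B\in M$ with $K_0[y]\subseteq B\subseteq V_\lambda$, and take $C$ as in the observation. For $a\in y$ we have $K'_0(a)=K_0(a)\in B$, so $a\in C$. Finally $C$ is countable, since $K'_0$ maps it injectively into $B$.
\end{proof}

Start with any condition. Using the two claims, build a sequence of successive extensions $(X_\xi,\vec k^\xi)$, $\xi<\omega_1$, as follows. The set $X_{\xi+1}$ contains witnesses for all true existential formulas with parameters in $X_\xi$. Each of the $\aleph_1$ many countable $y\in M\cap P(V_\lambda)$ is treated by Claim~\ref{cl.dense}(2) at some stage. Then $Y=\bigcup_\xi X_\xi$ satisfies:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $Y\prec V_{\lambda+1}$ and $|Y|=\aleph_1$;
\item $Y\cap V_\lambda=N$;
\item each countable subset of $N$ is contained in a countable member of $Y$.
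\end{enumerate}
For the inclusion from left to right in (b), note that if $a\in X_\xi\cap V_\lambda$, then $a=K^\xi_n(a)\in M$ for large $n$.

The structure $H_{\lambda^+}$ is interpreted in $V_{\lambda+1}$ by means of well-founded extensional relations. Let $Y^*$ consist of the sets which have a code in $Y$. By (a), $Y^*\prec H_{\lambda^+}$ and $Y^*\cap V_{\lambda+1}=Y$.

\begin{claim}
If $Y$ satisfies {\upshape(a)--(c)}, then $Y^*\in\Gs^{\aleph_1}_{\aleph_2}(H_{\lambda^+})$. Distinct such $Y$ give non-isomorphic models $Y^*$.
\end{claim}

\begin{proof}
Every member of $Y^*$ injects into $\lambda$ by a map in $Y^*$. So it is enough to guess an $(\aleph_1,Y^*)$-approximated $d\subseteq\lambda$. Fix a sequence $\langle\nu_n:n<\omega\rangle\in Y^*$ cofinal in $\lambda$. By (b), $d\cap\nu_n$ is $(\aleph_1,M)$-approximated. Hence there is $e_n\in N\cap P(\nu_n)$ with $e_n\cap N=d\cap\nu_n\cap N$.

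By (c), some countable $C\in Y$ contains every $e_n$. Choose a countable $Z\in Y^*\cap P(\lambda)$ on which the members of $C\cap P(\lambda)$ have distinct traces. Then $Z\subseteq N$ and $d\cap Z\in Y^*$. Moreover $e_n$ is the unique $u\in C\cap P(\lambda)$ with $u\cap Z=d\cap Z\cap\nu_n$. Thus $\langle e_n:n<\omega\rangle\in Y^*$, and $\bigcup_ne_n$ guesses $d$.

The set $V_\lambda$ is definable in $H_{\lambda^+}$. So an isomorphism $Y_0^*\to Y_1^*$ restricts to an automorphism of $\langle N,\in\rangle$, which must be the identity. If it sends $A\in Y_0$ to $A'$, then $A\cap V_{\lambda_n}=A'\cap V_{\lambda_n}$ for all $n$, and so $A=A'$. Hence $Y_0=Y_1$.
\end{proof}

Each $Y$ has size $\aleph_1<2^{\aleph_0}$, and the construction can start from any condition. The next claim therefore completes the proof of Theorem~\ref{thm.B}.

\begin{claim}
There are $2^{\aleph_0}$ sets $A$ for which some $(\{A\},\vec k)$ is a condition.
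\end{claim}

\begin{proof}
For $s\in2^{<\omega}$ we define a cofinal set $B_s\subseteq\lambda$ of order type $\omega$, with $B_s\in M$, so that the sets on each level are distinct. Let $B_\emptyset=\{\lambda_n:n<\omega\}$.

Given level $n$, choose $\xi_n\in M\cap\lambda$ larger than $\lambda_n$ and all earlier $\xi_l$, such that the sets $B_s\cap\xi_n$ with $s\in2^n$ are distinct. Let $k_{s0}$ be the identity. By Lemma~\ref{lem.roots} and elementarity, let $k_{s1}\in M\cap\E_n$ be nontrivial and above $\xi_n$, with $B_s$ in its range. Let $B_{si}$ be the preimage of $B_s$ under $k_{si}$.

Each $B_{si}$ is again a cofinal subset of $\lambda$ of order type $\omega$, and it agrees with $B_s$ below $\xi_n$. Also $B_{s1}\ne B_{s0}$. Otherwise $k_{s1}(B_s)=B_s$, so $k_{s1}$ would fix the $l$-th element of $B_s$ for every $l$, contrary to Kunen's theorem.

For $r\in2^\omega$ the sequence $\vec k^r=\langle k_{r\restriction(n+1)}:n<\omega\rangle$ is convergent. By Lemma~\ref{lem.thread}, the $B_{r\restriction n}$ converge to a set $A_r$, and $(\{A_r\},\vec k^r)$ is a condition. The $A_r$ are distinct because $A_r\cap\xi_n=B_{r\restriction n}\cap\xi_n$.
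\end{proof}

\section{Counting internally stationary models}\label{sec.count}

Fix $R\subseteq P_{\omega_1}(\omega_1)$ of size $\aleph_1$. Let $\mathcal W_R$ be the set of all $\bar M$ such that $M\in\IS(H_\theta)$ for some $\theta$ and $M\cap P_{\omega_1}(\omega_1)\subseteq R$. For $\gamma<\omega_2$ put
\[
U_R(\gamma)=\bigcup\{W\cap P(\gamma):W\in\mathcal W_R\}.
\]
Counting branches in order to obtain a diamond on $\omega_2$ is an idea of Baumgartner \cite{Bau}. Internal stationarity lets us apply it to every ordinal of the collapse.

\begin{lemma}\label{lem.count}
Assume that there is no weak Kurepa tree. Then $|U_R(\gamma)|\le\aleph_1$ for every $\gamma<\omega_2$. Hence the union of the members of $\mathcal W_R$ of height at most $\gamma$ has size at most $\aleph_1$.
\end{lemma}

\begin{proof}
Every set of ordinals in $W$ is bounded in $W$, and $U_R(\gamma)\subseteq R$ for countable $\gamma$. So it suffices to count, for $\omega_1\le\gamma<\omega_2$, the sets $A\in W\cap P(\gamma)$ with $\gamma\in W\in\mathcal W_R$.

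Write $\gamma$ as the union of a continuous increasing chain $\langle x_\xi:\xi<\omega_1\rangle$ of countable sets. Let $p_\xi\colon x_\xi\to\otp x_\xi$ be the order isomorphism. Consider
\[
\mathcal T=\{(\eta,a\cap x_\eta):\eta\le\xi<\omega_1,\ a\subseteq x_\xi,\ p_\xi[a]\in R\},
\]
where $(\eta,a)\le(\eta',a')$ if $\eta\le\eta'$ and $a=a'\cap x_\eta$. This is a tree of height and size at most $\omega_1$. It does not depend on $W$.

Suppose that $W=\bar M$, $\gamma=\pi_M(\nu)$ and $A\in W\cap P(\gamma)$. Given $\eta<\omega_1$, club many $z\in P_{\omega_1}(M)$ satisfy $\pi_M[z\cap\nu]=x_\xi$ for some $\xi\ge\eta$. One such $z$ belongs to $M$. For the corresponding $\xi$ we have $x_\xi\in W$, so $p_\xi[A\cap x_\xi]\in R$. Hence $(\eta,A\cap x_\eta)\in\mathcal T$.

Thus $A$ determines a cofinal branch of $\mathcal T$, and distinct sets determine distinct branches. The last assertion follows by coding.
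\end{proof}

By Theorem~\ref{thm.B}, the lemma can fail for guessing models in place of internally stationary ones.

It remains to bound the heights. Part (1) below is related to the work of Cox and Viale \cite{CV} on towers of ideals which concentrate on internally stationary guessing models.

\begin{lemma}\label{lem.height}
Assume $\GMP$.
\begin{enumerate}
\item If $P_{\omega_1}(\omega_2)$ has no thin stationary subset, then the heights of the members of $\mathcal W_R$ are bounded below $\omega_2$.
\item There is $\eta<\omega_2$ which is inaccessible in every $W\in\mathcal W_R$ with $\eta\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T=\bigcup\{W\cap P_{\omega_1}(\omega_2):W\in\mathcal W_R\}$. For $z\in T$ and $\gamma<\omega_2$ we have $z\cap\gamma\in U_R(\gamma)$, so $T$ is thin by Lemma~\ref{lem.count}.

Suppose that the heights are unbounded. Given $F\colon P_\omega(\omega_2)\to\omega_2$, choose an uncountable $\gamma<\omega_2$ closed under $F$, and $W\in\mathcal W_R$ with $\gamma\in W$. The set $W\cap P_{\omega_1}(\gamma)$ is stationary in $P_{\omega_1}(\gamma)$, so it has a member closed under $F$. Thus $T$ is stationary, a contradiction.

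(2) Choose $N\in\Gs^{\aleph_1}_{\aleph_2}(H_{\aleph_3})$ containing $\langle U_R(\gamma):\gamma<\omega_2\rangle$, and let $\eta=N\cap\omega_2$. Then $\eta$ is the $\omega_2$ of $\bar N$. For $\gamma<\eta$, the set $U_R(\gamma)$ is an element of $\bar N$ and has size at most $\aleph_1$ there.

Let $\eta\in W\in\mathcal W_R$. The proper initial segments of any $A\in W\cap P(\eta)$ are in $\bar N$, so $A\in\bar N$ by Lemma~\ref{lem.approx}. Hence $\eta$ is regular in $W$. An injection of $\eta$ into $P(\gamma)$ in $W$, with $\gamma<\eta$, would be coded by a subset of $\eta$. So $\bar N$ would contain an injection of $\eta$ into $U_R(\gamma)$, which is impossible.
\end{proof}

\section{Laver functions}\label{sec.laver}

\subsection{Laver functions from comparability}
The next lemma is Laver's argument by least counterexample \cite{Lav78}, as used in \cite{Via} and \cite{Cox}. Our version asks for comparability only on a stationary set, which may depend on $\theta$.

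\begin{lemma}\label{lem.laver}
Suppose that for arbitrarily large $\theta$ there is a stationary $S\subseteq\Gs^\delta_\kappa(H_\theta)$ in which any two models with the same intersection with $\kappa$ are comparable. Then $\Gs^\delta_\kappa$ has a Laver function.
\end{lemma}

\begin{proof}
Assume that it has none. For $g\colon\kappa\to H_\kappa$, let $\lambda_g>\kappa$ be the least regular cardinal such that $g$ is not a Laver function for $\Gs^\delta_\kappa(H_{\lambda_g})$. Let $B_g$ be the nonempty set of those $x\in H_{\lambda_g}$ which witness this. Choose $\theta$ and $S$ as in the hypothesis, with $H_{\lambda_g}\in H_\theta$ for all $g$. Then $\lambda_g$ and $B_g$ are definable in $H_\theta$ from $g$, $\kappa$ and $\delta$, and the definition consults only subsets of $H_{\lambda_g}$.

Suppose that $M_0,M_1\in S$, $M_0\cap\kappa=M_1\cap\kappa=\alpha$, $g_i\in M_i$ and $g_0\restriction\alpha=g_1\restriction\alpha$. Then $\pi_{M_0}(g_0)=\pi_{M_1}(g_1)$. The two collapses are equal, or one is an $H_\nu$ of the other. So the definition gives the same result in both:
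\begin{equation}\label{eq.B}
\pi_{M_0}(B_{g_0})=\pi_{M_1}(B_{g_1}).
\end{equation}

Define $f\colon\kappa\to H_\kappa$ by recursion. If there are $M\in S$ and $g\colon\kappa\to H_\kappa$ in $M$ with $M\cap\kappa=\alpha$ and $g\restriction\alpha=f\restriction\alpha$, choose $f(\alpha)\in\pi_M(B_g)$. Otherwise let $f(\alpha)=\emptyset$.

Take $M\in S$ with $f\in M$. By \eqref{eq.B}, $f(M\cap\kappa)=\pi_M(x)$ for some $x\in M\cap B_f$. By elementarity there is $F\colon P_\omega(H_{\lambda_f})\to H_{\lambda_f}$ in $M$ such that no $M'\in\Gs^\delta_\kappa(H_{\lambda_f})$ which contains $x$ and is closed under $F$ satisfies $\pi_{M'}(x)=f(M'\cap\kappa)$. But $M'=M\cap H_{\lambda_f}$ is such a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
If $f$ is a Laver function, then $\GMP(\kappa,\delta)$ holds by definition. Moreover $f$ maps onto $H_\kappa$, because $\pi_M$ fixes the elements of $M\cap H_\kappa$. So $2^{<\kappa}=\kappa$.

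Conversely, fix a bijection $e\colon\kappa\to H_\kappa$. For $\kappa$-closed $\theta$ let $S=\{M\in\Gs^\delta_\kappa(H_\theta):e\in M\}$. If $M\in S$, then $M\cap H_\kappa=e[M\cap\kappa]$. So two members of $S$ with the same intersection with $\kappa$ satisfy \eqref{eq.same}, and they are comparable by Theorem~\ref{thm.iso}. Apply Lemma~\ref{lem.laver}.
\end{proof}

\subsection{Laver functions on $\aleph_2$}
The following is Kunen's derivation of $\diamondsuit$ from $\diamondsuit^-$, which Cox \cite[Section 2]{Cox} adapted to Laver functions.

\begin{lemma}\label{lem.kunen}
Let $S\subseteq\Md_{\aleph_2}(H_\theta)$ be stationary. Suppose that for each $\alpha<\omega_2$ the set
\[
D_\alpha=\bigcup\{\bar M:M\in S,\ M\cap\omega_2=\alpha\}
\]
has size at most $\aleph_1$. Then $S$ has a Laver function.
\end{lemma}

\begin{proof}
Write $D_\alpha\cup\{\emptyset\}=\{u^\alpha_i:i<\omega_1\}$. Let $f_i(\alpha)=u^\alpha_i(i)$ if $u^\alpha_i$ is an $\omega_1$-sequence, and $f_i(\alpha)=\emptyset$ otherwise.

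Suppose that no $f_i$ is a Laver function for $S$. Choose $x_i\in H_\theta$ and $F_i\colon P_\omega(H_\theta)\to H_\theta$ witnessing this. All members of $S$ include $\omega_1$, so some $M\in S$ contains $\vec x=\langle x_i:i<\omega_1\rangle$ and is closed under every $F_i$. Let $\alpha=M\cap\omega_2$ and choose $i$ with $\pi_M(\vec x)=u^\alpha_i$. Then $f_i(\alpha)=\pi_M(x_i)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Fix a bijection $e\colon\omega_2\to P_{\omega_1}(\omega_1)$. We may restrict attention to models containing $e$. For such a model, $M\cap P_{\omega_1}(\omega_1)=e[\alpha]$, where $\alpha=M\cap\omega_2$.

(1) Given $\theta$, choose a thin stationary $T\subseteq P_{\omega_1}(\theta)$. By Proposition~\ref{prop.thin}, the members of $\Gs^{\aleph_1}_{\aleph_2}(H_\theta)$ which contain $e$ and are elementary in $\langle H_\theta,\in,T\rangle$ form a set as in Lemma~\ref{lem.laver}.

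(2) If $M\in S$ and $M\cap\omega_2=\alpha$, then $\bar M$ is a member of $\mathcal W_{e[\alpha]}$ of height at most $h(\alpha)$. Apply Lemmas~\ref{lem.count} and~\ref{lem.kunen}.

(3) For uncountable $\alpha<\omega_2$ apply Lemma~\ref{lem.height} with $R=e[\alpha]$. Under the first hypothesis, let $h(\alpha)$ be the bound from part (1) of that lemma. Under the second, let $h(\alpha)$ be the ordinal $\eta$ from part (2). This bounds the height of $\bar M$, since otherwise $\pi_M^{-1}(\eta)$ would be an inaccessible cardinal below $\theta$. In both cases part (2) of the theorem applies.
\end{proof}

To obtain one function for all $\theta$, consider sets $S_\theta\subseteq\Md_{\aleph_2}(H_\theta)$, for regular $\theta\ge\theta_0$, which \emph{project}. This means that $M\cap H_\nu\in S_\nu$ whenever $M\in S_\theta$ and $\nu\in M$ is regular with $\nu\ge\theta_0$. A Laver function for $S_\theta$ is then a Laver function for each smaller $S_\nu$. There are only set many candidates, so if every $S_\theta$ has a Laver function, one function serves for all of them. The guessing models project, and so do the internally stationary models.

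\begin{corollary}\label{cor.GIS}
Let $S_\theta=\Gs^{\aleph_1}_{\aleph_2}(H_\theta)\cap\IS(H_\theta)$. The following are equivalent:
\begin{enumerate}
\item One function is a Laver function for every $S_\theta$.
\item $2^{\aleph_0}=\aleph_2$, and for each $\theta$ there is $h\colon\omega_2\to\omega_2$ such that stationarily many $M\in S_\theta$ satisfy $\otp(M\cap\theta)\le h(M\cap\omega_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each statement implies $\GMP$, so (2) implies (1) by Theorem~\ref{thm.C}(2). Now let $f$ witness (1). It maps onto $H_{\aleph_2}$, so $2^{\aleph_0}=\aleph_2$. Let $h(\alpha)=f(\alpha)$ when this is an ordinal, and $h(\alpha)=0$ otherwise. Apply (1) to $x=\theta\in H_{\theta^+}$ and project to $H_\theta$.
\end{proof}

\begin{corollary}\label{cor.MM}
Assume $\MM$, or assume that $\PFA$ holds and there is no inaccessible cardinal.
\begin{enumerate}
\item For every $\theta$, every stationary subset of $\IS(H_\theta)$ has a Laver function.
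\item For every proper poset $\mathbb P$ there is $f\colon\omega_2\to H_{\aleph_2}$ with the following property. For all large $\theta$ and all $x\in H_\theta$, stationarily many $M\in\Md_{\aleph_2}(H_\theta)$ have an $M$-generic filter for $\mathbb P$ and satisfy $\pi_M(x)=f(M\cap\omega_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Friedman and Krueger \cite{FK} proved that under $\MM$ there is no thin stationary subset of $P_{\omega_1}(\omega_2)$. So (1) follows from Theorem~\ref{thm.C}(3).

For (2), take $\theta$ with $P(\mathbb P)\in H_\theta$, and let $S_\theta$ be the set of $M\in\IS(H_\theta)$ which contain $\mathbb P$ and have an $M$-generic filter for it. These sets project, so by (1) it is enough to see that they are stationary. We recall the standard argument.

Let $\dot{\mathbb Q}$ name the poset of continuous, weakly increasing sequences in $P_{\omega_1}(H_\theta)^V$ of countable successor length, ordered by end extension. Then $\mathbb P*\dot{\mathbb Q}$ is proper. Indeed, let $N\prec H_\chi$ be countable and contain this poset, with $\chi$ large. Below an $N$-generic condition of $\mathbb P$, the union of any $N[\dot G]$-generic sequence in $\dot{\mathbb Q}$ becomes a condition when the ground model set $N\cap H_\theta$ is put on top.

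By $\PFA$ and the proof of \cite[Theorem 2.53]{Woo}, stationarily many $M^*\in\Md_{\aleph_2}(H_\chi)$ have an $M^*$-generic filter for $\mathbb P*\dot{\mathbb Q}$. Such a filter gives a continuous chain of countable members of $M^*\cap H_\theta$ whose union is $M^*\cap H_\theta$. Hence $M^*\cap H_\theta\in S_\theta$.
\end{proof}

Under $\MM$, part (1) applies in particular to the guessing models which are internally stationary but not internally club. These are stationary by \cite[Theorem 4.4]{Via}, and they lie outside the Laver function theorems of \cite{Via} and \cite{Cox} quoted in the introduction.

\section{Conclusions and open problems}

For $\aleph_1$-guessing models, the isomorphism theorem holds without any closure assumption at every $\kappa>\aleph_2$, and it can fail at $\aleph_2$. The existence of a Laver function is characterized at every $\kappa>\aleph_2$. At $\aleph_2$ the following questions remain.

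\begin{enumerate}
\item Do $\GMP$ and $2^{\aleph_0}=\aleph_2$ alone imply that $\Gs^{\aleph_1}_{\aleph_2}$ has a Laver function? Theorem~\ref{thm.B} does not refute this, since Lemma~\ref{lem.laver} needs comparability only on a stationary set.
\item Is the bound in Corollary~\ref{cor.GIS}(2) automatic when $2^{\aleph_0}=\aleph_2$ and all $S_\theta$ are stationary?
\item Does Corollary~\ref{cor.MM}(2) follow from $\PFA$ alone?
\item Is a rank-to-rank embedding needed for a counterexample to the isomorphism theorem at $\aleph_2$?
\end{enumerate}

\end{document}
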